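# Information as Collateral: Persuading an Investor with Short-Term Contracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent reports on a project to a principal who can cut its funding at any date. The agent wants the funding to last, but reporting contracts bind only for a limited time and can be renegotiated. I solve this finite-horizon game for an arbitrary evolving state, arbitrary public news and any contract length. Equilibrium payoffs are unique. The equilibrium outcomes solve the full-commitment problem with one added restriction: the agent never owes the principal more than he would obtain from a complete audit lasting until the contract expires. This gives a necessary and sufficient condition for long-term commitment to be dispensable. A new project is funded if and only if the reports available under the first contract alone justify funding it. In a multistage project, short contracts can turn a fixed interim deadline into a period of random termination. Without any intertemporal commitment, a new project is funded only if it would be funded without reports.

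**Keywords:** dynamic information design, limited commitment, renegotiation, interim deadline, multistage project.

**JEL Classification Numbers:** C73, D82, D83, G24.

## 1 Introduction

An investor in a young firm pays first and learns later. Before the technology has been tried there is nothing to report, so the firm can only promise future reports. These promises are valuable because they tell the investor when to stop paying. Once the early money is spent, however, the firm would prefer to report less and keep the funding for longer.

Senkov (2022) shows how a startup should design its reports when it can commit to them for the whole life of the project. It delays the news that a promising project is complete. For a less promising project, it also fixes an interim deadline at which it admits to a lack of progress. In practice, reporting terms cover a financing round and are then rewritten. I ask: Which promises of information remain credible when contracts are shorter than the project? Which projects are still funded, and what happens to the interim deadline?

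When the state of the world is fixed, there is a strong answer: long-term commitment is unnecessary (Koh and Sanguanmoo, 2022). The argument relies on the sender being able to release early the information that she has promised. A startup cannot release the result of research that has not yet been done.

I study a game in which the state follows an arbitrary finite stochastic process. At each date the agent proposes a reporting contract of limited length. The principal accepts it or keeps the standing contract, receives a report, and decides whether to continue the funding.

The main result, Theorem 1, describes all equilibria. After every history, the principal receives exactly what the standing contract would give him if it were never renewed. The most valuable contract that he can hold is a complete audit, so the value of an audit caps what the agent can owe him. This cap is the only cost of limited commitment. The agent can deliver any amount below it by granting audit rights, which the principal later waives in return for a new contract. Information thus serves as collateral, and the game reduces to one linear program.

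Three consequences follow. First, short contracts match full commitment for all payoffs if and only if no hidden information arrives between the end of the first contract and the last decision. Second, whether a new project is funded depends on the length of the first contract alone. Third, limited commitment changes the form of disclosure. In the two-stage project, the fixed interim deadline gives way to a probation period, during which a project without a prototype faces a risk of termination at every date.

The loss from limited commitment can be large. With a distant final deadline and frequent decisions, the two-stage project is funded without reports up to a cost-benefit ratio of $0.298$. Full commitment raises this bound to $0.5$. Very short contracts raise it only to $0.318$.

Finally, I show that the principal's payoff and the funding criterion are the same when promises can be added but never waived. That result also covers an agent who has no intertemporal commitment at all.

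## 2 Related literature

This paper belongs to the *literature on dynamic information design*, which builds on Kamenica and Gentzkow (2011). Its starting point is Senkov (2022), from which I take the project, the description of outcomes by investment schedules, and the idea of extracting surplus by postponing the recommendation to stop. That idea also drives the "leading on" policy of Ely and Szydlowski (2020). Evolving states appear in Ely (2017), Renault, Solan and Vieille (2017), Ball (2023) and Arieli et al. (2024). In the baseline models of these papers the sender commits at the outset.

The closest result on commitment is due to Koh and Sanguanmoo (2022); see also Koh, Sanguanmoo and Zhong (2024). They make an optimal policy sequentially optimal by releasing interim information that raises the receiver's outside option. Audit rights play a similar role here. Their receiver also takes a terminal action, which mine does not, but their state is fixed. I identify when the conclusion survives an evolving state and solve the game when it does not.

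Orlov, Skrzypacz and Zryumov (2020) and Bizzotto, Rüdiger and Vigier (2021) study senders without intertemporal commitment, with a fixed hidden state and public news. Che, Kim and Mierendorff (2023) study a game in which information takes time to produce. Azarmsa and Cong (2020) show that an entrepreneur's later choice of experiment holds up her initial investor. The same hold-up, which recalls Diamond (1971), operates here. I show that it removes all of the principal's rent, for every state process and every contract length. Mekonnen, Murra-Anton and Pakzad-Hurson (2023) study spot sales of information, whereas my model has no transfers.

The paper also relates to the *literature on contracting with limited commitment*. Rolling over renegotiable short-term contracts is an idea of Rey and Salanié (1990). Two-sided bounds on promised values appear in Thomas and Worrall (1988), and collateral limits debt in Hart and Moore (1994). Green and Taylor (2016) obtain random termination in a two-stage project because the agent observes her progress privately. Here it arises under symmetric information.

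## 3 The model

### 3.1 Setup

An agent (she) and a principal (he) interact at dates $t=0,\dots,T$. The states $x_0,\dots,x_T$ take finitely many values and have an arbitrary joint law. Write $x^t=(x_0,\dots,x_t)$. Neither player sees the state directly. Both see *public news* $z_t$, a function of $x^t$, where $z_0$ is constant.

If the principal stops funding at $t$, he receives $G_t$ and the agent receives $H_t$. Both are functions of $x^t$ and include past flows and any discounting. He must stop by $T$. The only restriction on payoffs is that the agent prefers the funding to continue.

**Assumption 1.** $E[H_{t+1}\mid x^t]>H_t$ for all $t<T$ and all $x^t$.

A *contract* signed at $t$ specifies public reports $m_t,\dots,m_{d(t)}$. Each $m_s$ is drawn from a finite set, with a distribution that depends on $x^s$ and on earlier reports. The *commitment horizon* $d(t)$ is nondecreasing, and $t+1\le d(t)\le T$ for $t<T$.

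Each date $t<T$ proceeds as follows.

1. The news $z_t$ is observed.
2. The agent offers a contract. If the principal accepts, it replaces the standing contract. Otherwise the standing contract stays in force.
3. The contract in force produces its date-$t$ report.
4. The principal stops or continues.

At date $0$ the standing contract is silent. All moves are public, so beliefs follow from Bayes' rule after every history. An *equilibrium* is a subgame-perfect equilibrium in which an indifferent principal accepts and continues. The agent may mix over finitely many offers.

### 3.2 Discussion of assumptions

A contract is a testing protocol whose results both parties see. The horizon $d$ measures how far ahead such a protocol can be written and enforced. It may roll forward each period or jump at the start of each financing round. The agent cannot break a contract, but the parties can agree to replace it. Section 6 removes this possibility.

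As in Senkov (2022), the agent proposes the terms and ties are resolved in favor of funding. As in Orlov et al. (2020), she has no private information when she proposes. Private information would turn her offers into signals, and I do not study that game. The finite horizon also matters, because the proofs of uniqueness use backward induction.

## 4 No-information and audit benchmarks

### 4.1 No-information benchmark

A date-$t$ *belief* $\mu$ is a distribution over histories $x^t$ that share the same $z^t$. Later states follow the prior conditional on $x^t$. A *public plan* is a stopping time that depends only on public news. Without reports, the principal obtains

$$N_t(\mu)=\max_{\rho\ge t\ \text{public}}E_\mu[G_\rho].$$

I write $N_0$ for this value at the prior.

### 4.2 Audit benchmark

The *face value* of a contract is the principal's optimal stopping value if he sees its reports, the public news, and nothing else.

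A contract that stands at the start of date $s\ge1$ expires by $d(s-1)$. The most informative such contract is the *audit*, which reveals the state history at each date through $d(s-1)$. Its value given $x^s$ is

$$B_s=\max_\rho E[G_\rho\mid x^s].$$

Here $\rho\ge s$ ranges over the stopping times of a principal who knows $x^{\min\{r,\,d(s-1)\}}$ and $z^r$ at each date $r$. This is a single-person stopping problem, and $B_T=G_T$.

Under belief $\mu$, every contract that stands at the start of date $s$ has a face value in $[N_s(\mu),E_\mu B_s]$. Every value in this interval is attained by a lottery between the audit and silence.

## 5 Agent's choice of reporting contract

### 5.1 The structure of equilibrium disclosure

An *investment schedule* from $(t,\mu)$ is a randomized stopping time $\tau\in\{t,\dots,T\}$ of the state process. Call it *credible* if, for all $s>t$ and all $z^s$ such that $P(\tau\ge s,z^s)>0$,

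$$\max_{\rho\ge s\ \text{public}}E[G_\rho\mid \tau\ge s,z^s]\ \le\ E[G_\tau\mid \tau\ge s,z^s]\ \le\ E[B_s\mid \tau\ge s,z^s].\tag{1}$$

The left inequality is the usual individual rationality constraint. The right inequality is the *collateral constraint*. Consider the finite linear program

$$W_t(\mu,R)=\max\big\{E_\mu[H_\tau]:\ \tau\text{ is credible and }E_\mu[G_\tau]\ge R\big\}.\tag{2}$$

**Theorem 1.** *An equilibrium exists. Take any history at which the agent is about to make an offer, with date $t$, belief $\mu$ and a standing contract of face value $R$.*

1. *In every equilibrium, the principal's expected payoff is $R$ and the agent's is $W_t(\mu,R)$. In particular, the principal's ex ante payoff is $N_0$.*
2. *The equilibrium investment schedules are exactly the solutions of (2).*
3. *Every solution is implemented by contracts that consist of a current recommendation and a lottery between an audit and silence. On the equilibrium path, the lottery is renegotiated before it affects a decision.*

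The theorem rests on the fact that the agent can always convert the principal's rent into longer funding without losing credibility. Call $\tau'$ *later* than $\tau$ if $P(\tau'>s\mid x^s)\ge P(\tau>s\mid x^s)$ for all $s$ and $x^s$.

**Lemma 1.** *Let $\tau$ be credible from $(t,\mu)$, and let $N_t(\mu)\le R\le E_\mu[G_\tau]$. Then some later credible schedule gives the principal exactly $R$.*

The principal therefore expects no gain from future negotiations, and he evaluates each contract at face value. To promise him a continuation payoff, the agent must sign a contract with that face value. She can do so exactly when the promise satisfies (1). She does not need to carry out the audit, because at the next date she can buy it back with another recommendation and another audit.

### 5.2 The value of commitment

Under *full commitment*, the agent chooses one reporting policy for all dates at the outset. Her problem is then (2), at date $0$ and with $R=N_0$, without the collateral constraints.

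**Proposition 1.**

1. *The agent's equilibrium payoff is nondecreasing in $d$, and it equals her full-commitment payoff when $d\equiv T$.*
2. *She obtains her full-commitment payoff if and only if some full-commitment optimum satisfies the collateral constraints.*
3. *She obtains it for all payoffs $(G,H)$ satisfying Assumption 1 if and only if $(x^{d(0)},z^s)$ determines $x^s$ for every $s<T$. If this condition fails, there are payoffs for which the project is funded under full commitment and never funded in equilibrium.*

Thus contracts that reach one period ahead suffice when the hidden state is fixed, even if public news keeps arriving. Long contracts matter only when hidden information arrives late.

Call a project *new* if $x_0$ is known.

**Proposition 2.** *Consider a new project, and a hypothetical principal who sees the state through $d(0)$ and only public news afterwards. If he weakly prefers to invest at date $0$, the project is funded at date $0$ with probability one in every equilibrium. Otherwise it is never funded.*

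The criterion is $E[B_1]\ge G_0$. The length of later contracts can affect how long the funding lasts, but not whether it starts.

### 5.3 Soft interim deadlines

I now turn to a discrete-time version of Senkov's project, with $K\ge2$ stages and no public news. The state $x_t$ counts completed stages, and $x_0=0$. Until the project is complete, each period adds one stage with probability $\lambda\in(0,1)$. Payoffs are

$$G_t=\mathbf 1\{x_t=K\}-ct,\qquad H_t=ct,$$

with $c>0$. Let $q=1-\lambda$, let $\kappa=c/\lambda$ be the cost-benefit ratio, and let $\tau_K$ be the completion date. An unfinished project is *viable* at $t$ if $K-x_t\le T-t$.

Define

$$G^u_\tau=G_\tau\mathbf 1\{\tau<u\}+B_u\mathbf 1\{\tau\ge u\}.$$

This is the payoff of a principal who follows $\tau$ before date $u$ and then takes the audit. Consider the relaxed problem

$$\max_{\tau\le\tau_K}P(x_\tau=K)\quad\text{subject to}\quad E[G^u_\tau]\ge0,\quad u=1,\dots,T.\tag{3}$$

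**Proposition 3.** *For every equilibrium schedule $\tau$, the schedule $\min\{\tau,\tau_K\}$ solves (3). The agent's payoff is the value of (3) minus $N_0$. If a viable project at stage $k$ is terminated with positive probability at some date, then no project below stage $k$ survives that date.*

Each milestone therefore has its own window of termination dates, and these windows follow the order of the milestones.

For two stages the window can be computed. Let $K=2$, $T\ge2$, $\kappa<1/2$ and $d(t)=\min\{t+L,T\}$, where $1\le L\le T$. Define

$$n(r)=\max_{j=0,\dots,r}\{1-q^j-cj\},\qquad a_t=(1-2\kappa)q^t,$$

$$g_t=q^{d(t)-1}\big[1-\kappa-n(T-d(t))\big],\qquad \Phi_t=\sum_{s=0}^t(a_s-g_t).$$

Here $n(r)$ is the value of a project with one stage done, $r$ periods left and no further reports. The term $\lambda(a_s-g_t)$ is the principal's ex ante gain from funding a project without a prototype at date $s$, when reports end at $d(t)$. The number $\Phi_{T-2}$ does not depend on $L$. Write $y_t=P(\tau>t\mid x_t=0)$.

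**Proposition 4.**

1. *If $\Phi_0<0$, the project is not funded.*
2. *If $\Phi_0\ge0$ and $\Phi_{T-2}\ge0$, the project is completed with the maximal probability $P(x_T=2)$, and the agent obtains her full-commitment payoff.*
3. *If $\Phi_0\ge0>\Phi_{T-2}$, the equilibrium schedule is unique. Funding stops immediately upon completion. It never stops before $T$ when exactly one stage is complete. Let $S$ be the first date with $\Phi_S<0$. Then $y_t=1$ for $t<S$, and*

$$y_t=\frac{\sum_{s<t}y_s(a_s-g_t)}{g_t-a_t}\qquad\text{for }S\le t<T.\tag{4}$$

*In case 3, if $S<T-L$, then $1>y_S>y_{S+1}>\dots>y_{T-L}=0$. In that case 3, the agent obtains her full-commitment payoff if and only if $S\ge T-L-1$.*

Under full commitment $g_t$ is constant, and (4) puts all bad news on the dates $S$ and $S+1$. This is Senkov's deterministic deadline, rounded to the grid. With short contracts, bad news starts weakly earlier and is spread over the whole interval from $S$ to $T-L$.

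The reason is that the collateral is exhausted at $S$, so the agent must give up some stagnant projects. Each renewal then extends the audit by one period. This creates new collateral, which pays for keeping some of the remaining stagnant projects a little longer.

The table gives an example with $T=6$, $\lambda=0.1$ and $\kappa=0.27$. This project is not funded without reports.

| | $y_0$ | $y_1$ | $y_2$ | $y_3$ | $y_4$ | $y_5$ | Agent's payoff |
|---|---|---|---|---|---|---|---|
| Full commitment | 1 | 1 | 0.20 | 0 | 0 | 0 | 0.076 |
| $L=1$ | 1 | 0.50 | 0.17 | 0.07 | 0.03 | 0 | 0.061 |

To compare with the continuous-time model, let $T\to\infty$, and then let $\lambda\to0$ with $\lambda L\to D$. Thus $D$ is the contract length measured in expected stage durations. The value $n(\infty)$ tends to $1-\kappa-\kappa\log(1/\kappa)$, so

$$\Phi_0\to1-2\kappa-e^{-D}\kappa\log(1/\kappa).$$

The funding cutoff is about $0.318$ at $D=0$ and tends to $1/2$ as $D\to\infty$. The cutoff without reports is about $0.298$ (Senkov, 2022, proof of Lemma 1).

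## 6 Irrevocable promises

Suppose now that promised reports cannot be waived. A contract $\sigma'$ *contains* $\sigma$ if reports with the law prescribed by $\sigma$, jointly with the state, can be computed date by date from the reports of $\sigma'$ and the public news.

Replace step 2 of the timing as follows: the agent chooses any contract that contains the standing one and ends by $d(t)$. No consent is needed. I now also allow $d(t)=t$, in which case she commits only to the current test.

**Theorem 2.** *In this game an equilibrium exists and equilibrium payoffs are unique. Whenever the agent is about to move, the principal's expected payoff is the face value of the standing contract. Proposition 2 continues to hold. If $d(t)>t$ for all $t<T$, the agent's payoff is at most her payoff in Theorem 1.*

When $d(t)=t$ for all $t$, the standing contract is always silent. The principal then expects his no-information payoff before every report, whatever the state process. A new project is funded only if it would be funded without reports.

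## 7 Conclusion

An agent who can commit only for a limited time can promise no more than the value of the information that she can pledge within that time. With renegotiable contracts, this bound is the only restriction that limited commitment imposes. It is irrelevant when all hidden information exists from the start. When research produces the information, the bound determines which projects start and how stagnant projects end.

## Appendix

### A Notational conventions

I identify a schedule from $(t,\mu)$ with the probabilities $P(\tau>s\mid x^s)$ at histories of positive probability. These form a polytope, on which expected payoffs are affine. The proofs use four facts.

**(F1)** A schedule that is later than $\tau$ and differs from it gives the agent strictly more. This follows from Assumption 1 and the identity

$$E[H_\tau]=E[H_t]+\sum_{s=t}^{T-1}E\Big[P(\tau>s\mid x^s)\big(E[H_{s+1}\mid x^s]-H_s\big)\Big].$$

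**(F2)** Multiplied by $P(\tau\ge s,z^s)$, condition (1) is a finite list of linear inequalities. Hence the credible schedules form a polytope. The inequalities also add across events. So a schedule that is credible conditional on each value of a date-$t$ report is credible.

**(F3)** A schedule is credible if and only if its continuation after each event $\{\tau>t,z_{t+1}\}$ is credible and gives the principal a value in $[N_{t+1}(\mu'),E_{\mu'}B_{t+1}]$. Here $\mu'$ is the belief given that event.

**(F4)** An optimal public plan is credible. It remains optimal at each public history that it reaches, and the holder of an audit could follow it.

### B Proofs

**Proof of Lemma 1.** I use backward induction on $t$. The case $t=T$ is trivial. By (F2), it suffices to find a later credible schedule with value at most $N_t(\mu)$, and then to mix it with $\tau$.

On the event $\{\tau=t\}$, replace stopping by continuing to $t+1$ and then following an optimal public plan for the belief given $\tau=t$ and $z_{t+1}$. The new schedule is later, and it is credible by (F2)–(F4).

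This schedule never stops at $t$, so its continuation beliefs are $\mu_z=\mu(\cdot\mid z_{t+1}=z)$. By (F3), each continuation is credible and has value at least $N_{t+1}(\mu_z)$. By the induction hypothesis, replace it with a later credible schedule of value exactly $N_{t+1}(\mu_z)$. The result is credible by (F3), and its value is $E[N_{t+1}(\mu_z)]\le N_t(\mu)$. ∎

**Proof of Theorem 1.** All claims are trivial at $T$. Suppose that they hold, together with existence, at all dates after $t$. Fix a date-$t$ history.

*Step 1: the principal's response.* If he continues at $t$, he receives the expected face value of the remainder of the contract in force. His payoff from having a contract in force at $t$ is therefore its face value. He accepts an offer if and only if its face value is at least $R$. In either case he obtains at least $R$.

*Step 2: an upper bound.* Take any offer, followed by equilibrium play, and let $\tau$ be the resulting schedule. At an offer history $h$ of date $s>t$, the principal's payoff is the face value of the standing contract. So, for every public plan $\rho\ge s$,

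$$E[G_\rho\mid h]\le E[G_\tau\mid h]\le E[B_s\mid h].$$

Averaging over the histories with public news $z^s$ gives (1). Thus $\tau$ is feasible in (2), and the agent obtains at most $W_t(\mu,R)$.

In particular, (2) is feasible and so has a solution. Since $R\ge N_t(\mu)$, Lemma 1 and (F1) show that every solution satisfies $E[G_\tau]=R$.

*Step 3: attaining the bound.* Let $\tau$ solve (2). The agent offers the following contract. Its date-$t$ report says whether $\tau=t$. After "stop" it is silent. After "continue" and the news $z_{t+1}=z$, it holds a lottery between the audit and silence with face value

$$R_z=E[G_\tau\mid\tau>t,z].$$

This lottery exists by (1).

The contract has face value at least $E[G_\tau]=R$, so it is accepted. Since $E[G_\tau]\ge E[G_t]$, we have $E[(G_\tau-G_t)\mathbf 1\{\tau>t\}]\ge0$. The principal therefore obeys "continue".

After "continue" and $z$, the continuation of $\tau$ is feasible in the date-$(t+1)$ program with standing value $R_z$. By induction, the agent obtains at least $E[H_\tau\mid\tau>t,z]$. After "stop" she obtains at least $E[H_t\mid\tau=t]$, and by (F1) strictly more if the principal disobeys.

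Her total payoff is thus at least $W_t(\mu,R)$, and Step 2 forces equality throughout. Hence the principal obeys "stop", and each continuation of $\tau$ solves its date-$(t+1)$ program.

*Step 4: conclusion.* An optimal offer exists at every date-$t$ history, so an equilibrium exists. Every equilibrium gives the agent $W_t(\mu,R)$. By Step 2 its schedule solves (2) and gives the principal $R$. Conversely, Step 3 and the induction hypothesis implement every solution in the manner stated in part 3. ∎

**Proof of Proposition 1.** Under full commitment, the principal's best response satisfies the left inequalities in (1) and $E[G_\tau]\ge N_0$. Conversely, suppose the agent recommends a schedule with these properties. The principal obeys "continue", so she obtains at least $E[H_\tau]$, and strictly more if he disobeys "stop". Hence the full-commitment optima are the solutions of (2) without the collateral constraints. Part 2 follows from Theorem 1.

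The value $B_s$ is nondecreasing in $d$. It equals the principal's full-information value when $d\equiv T$, and also when the condition in part 3 holds. The collateral constraints then hold for every schedule. This proves part 1 and sufficiency in part 3.

Suppose that the condition fails at some $s<T$. Then $s>d(0)$, and there is a nonzero function $\xi$ of $x^s$ with $E[\xi\mid x^{d(0)},z^s]=0$. Choose $0<\varepsilon<E[\max\{\xi,0\}]$. Set $H_t=t$, $G_0=0$ and

$$G_t=-\varepsilon+\xi\,\mathbf 1\{t>s\}\qquad\text{for }t\ge1.$$

Under full commitment, a promise to reveal $\xi$ at date $s$ induces funding. But $B_1=-\varepsilon$, so a credible schedule has $E[G_\tau]\le-\varepsilon P(\tau>0)$. Every equilibrium therefore has $\tau=0$. ∎

**Proof of Proposition 2.** Since $x_0$ is known, the date-$0$ report is pure noise. After any report, the principal invests if and only if the expected face value of the remaining contract is at least $G_0$. The audit through $d(0)$ maximizes this value. If the audit falls short, he never invests.

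Otherwise the audit induces investment. It is accepted, since every contract has face value at least $N_0$. By (F1), the agent strictly prefers investment, so investment has positive probability in equilibrium. If some report led to stopping, she would gain by offering with certainty the best continuation that induces investment. ∎

The next lemma shows that an excess of promised value over collateral can be removed.

**Lemma 2.** *Suppose there is no public news, and a schedule $\tau$ satisfies*

$$E\big[(G^u_\tau-G_t)\mathbf 1\{\tau>t\}\big]\ge0\qquad\text{for all }t<u\le T.\tag{5}$$

*Then some later credible schedule gives the principal exactly $N_0$.*

*Proof.* Consider a schedule from $(t,\mu)$, with $t<T$, that satisfies (5) from date $t$ on. I claim that some later credible schedule has value at least

$$\max\Big\{N_t(\mu),\ \min_{u>t}E[G^u_\tau]\Big\}.$$

The lemma follows from this claim at $t=0$ and Lemma 1.

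The claim is proved by backward induction. On $\{\tau>t\}$, apply it at date $t+1$; if $t+1=T$, leave the continuation unchanged. If the resulting value exceeds $E[B_{t+1}\mid\tau>t]$, lower it to that level by Lemma 1. The continuation value $V$ now lies in the interval in (F3), and

$$V\ \ge\ \min_{u>t}E[G^u_\tau\mid\tau>t]\ \ge\ E[G_t\mid\tau>t].$$

Thus $V$ is at least the value of stopping at $t$, and at least the no-information value from $t+1$. So it is at least the date-$t$ no-information value given $\tau>t$.

On $\{\tau=t\}$, use an optimal public plan for the belief given that event. The combined schedule is later, and it is credible by (F2)–(F4). Its value is at least $\min_{u>t}E[G^u_\tau]$. It is also at least $N_t(\mu)$, because $N_t$ is convex. ∎

**Proof of Proposition 3.** Let $b_u(k)=B_u-G_u$ in state $k$. Then $b_u(K)=0$ and $0\le b_u(k)<1$.

*Step 1: an upper bound.* An equilibrium schedule satisfies $E[G^u_\tau]\ge E[G_\tau]=N_0\ge0$. Since $G_t+H_t=\mathbf 1\{x_t=K\}$, it gives the agent $P(x_\tau=K)-N_0$. Passing to $\min\{\tau,\tau_K\}$ preserves the completion probability and weakly raises each $G^u_\tau$. So $\min\{\tau,\tau_K\}$ is feasible in (3).

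*Step 2: the form of the solutions of (3).* By linear programming duality, there are $\nu_u\ge0$ such that every solution maximizes

$$E\Big[\mathbf 1\{x_\tau=K\}+\sum_u\nu_uG^u_\tau\Big]$$

over $\tau\le\tau_K$. This is a Markov stopping problem. Let $C_t(k)$ be the gain from continuing optimally, relative to stopping, at date $t$ in state $k<K$. Let $\Lambda_t=\sum_{u>t}\nu_u$.

Couple projects at stages $k$ and $k+1<K$ so that they advance at the same dates. Let the leader copy the stopping rule of the laggard, except that it stops once it is seen to be complete. The leader pays weakly less, and it completes whenever the laggard does. If the laggard completes with positive probability, then with positive probability only the leader completes, because the laggard may stay at $K-1$ forever.

Applied to the audit problem, this coupling gives $b_u(k+1)\ge b_u(k)$, with strict inequality if $b_u(k)>0$.

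Now suppose that $\Lambda_t>0$ and $C_t(k)\ge0$. Continuing costs at least $c\Lambda_t$. So with positive probability the laggard either completes or reaches a date $u>t$ with $\nu_ub_u(x_u)>0$. Under the coupling, every term of the objective is weakly higher for the leader, and in either case some term is strictly higher with positive probability. Hence $C_t(k+1)>0$.

If a solution terminates a viable project at $(t,k)$ with positive probability, then $C_t(k)\le0$. This requires $\Lambda_t>0$, since otherwise $C_t(k)$ is the probability of completion by $T$. Therefore $C_t(j)<0$ for all $j<k$, and no lower stage survives.

*Step 3: the bound is attained.* Take a solution of (3) and modify it to stop as soon as an unfinished project is not viable. It remains a solution. Let $\pi_t(k)=P(\tau>t,x_t=k)$ for $k<K$.

By Step 2, $\pi_{t+1}$ is obtained from $\pi_t$ in two operations. The first forms $q\pi_t(k)+\lambda\pi_t(k-1)$ for $k<K$. The second sets some lowest entries to zero and scales down the next one. Both preserve log-concavity with interval support, so every $\pi_t$ has this property.

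The share $\pi_t(K-1)/\sum_k\pi_t(k)$ is nondecreasing in $t$ as long as some mass survives. To see this, suppose the share is positive. The first operation multiplies entry $k$ of the support by $q+\lambda\pi_t(k-1)/\pi_t(k)$, which by log-concavity is largest at $k=K-1$. The second operation cannot lower the share.

Hence the principal's expected flow

$$\phi_t=\lambda\pi_t(K-1)-c\sum_k\pi_t(k)$$

stays nonnegative once it is nonnegative. The left side of (5) equals

$$\sum_{s=t}^{u-1}\phi_s+E\big[b_u(x_u)\mathbf 1\{\tau\ge u\}\big].$$

If $\phi_t\ge0$, every term is nonnegative. If $\phi_t<0$, all earlier flows are negative, so the expression is at least $E[G^u_\tau]\ge0$.

Lemma 2 now gives a later credible schedule with value $N_0$. Its completion probability is at least the value of (3). Together with Steps 1 and 2, this proves the proposition. ∎

**Proof of Proposition 4.**

*Step 1: rewriting (3).* In state $1$, each funded period yields $\lambda-c>0$. Suppose the principal is in state $1$ at date $s+1\le d(t)$ and sees the state through $d(t)$. He continues until completion or $d(t)$, and then acts without reports. His net value is

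$$1-\kappa-q^{d(t)-s-1}\big[1-\kappa-n(T-d(t))\big]=\kappa+q^{-s}(a_s-g_t).\tag{6}$$

Let $e_t=q^{-t}(g_t-a_t)$, so that $b_{t+1}(1)=\kappa-e_t$.

If $e_t\ge0$, then $b_{t+1}(0)=0$. Indeed, suppose the principal is also told of the first stage whenever it is completed. Its value at that date is at most $b_{t+1}(1)\le\kappa$, because (6) is nonincreasing in $s$ and $n$ is nondecreasing. Each period in state $0$ therefore yields at most $\lambda\kappa-c=0$.

We have $E[B_1]=-\lambda e_0+qb_1(0)$ and $\Phi_0=-e_0$. Proposition 2 gives part 1. From now on let $\Phi_0\ge0$.

By (6), every schedule $\tau\le\tau_2$ satisfies

$$E[G^{t+1}_\tau]\le\lambda\sum_{s\le t}y_s(a_s-g_t)+q^{t+1}y_t\,b_{t+1}(0),$$

with equality if it never stops in state $1$ before $T$. The constraints of (3) therefore imply

$$\sum_{s\le t}y_s(a_s-g_t)\ge0\qquad\text{for all }t<T.\tag{7}$$

For $e_t\ge0$ this uses $b_{t+1}(0)=0$. For $e_t<0$ every term in (7) is nonnegative. Conversely, (7) implies the constraints of (3) for a schedule that never stops in state $1$ before $T$.

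Let $Y_t=\sum_{s\le t}y_s$. Summation by parts turns (7) into

$$q^te_tY_t\le\lambda\sum_{s<t}a_sY_s.\tag{8}$$

The completion probability is at most

$$\lambda\sum_{s<T}y_s(q^s-q^{T-1})=\lambda^2\sum_{t\le T-2}q^tY_t,\tag{9}$$

with equality if and only if the schedule never stops in state $1$ before $T$.

*Step 2: the shape of $\Phi$.* Let $j^*$ be the least integer with $q^{j^*}<\kappa$. Then $n(r)=1-q^r-cr$ for $r\le j^*$, and $n$ is constant afterwards. In particular, $n$ is nondecreasing and concave.

Put $\ell=j^*+(q^{j^*}-\kappa)/c$. This number is positive and lies in $[j^*-1,j^*)$. Substituting separately for $r<j^*$ and $r\ge j^*$ gives

$$1-\kappa-n(r+1)-q\,[1-\kappa-n(r)]=\lambda c\min\{r,\ell\}.$$

Consequently,

$$g_{t-1}-g_t=q^t\psi_t,\qquad\text{where}\quad\psi_t=q^{L-2}\lambda c\,\min\{(T-L-t)^+,\ell\}.$$

So $g_t$ is nonincreasing, and it equals $\hat g=q^{T-1}(1-\kappa)$ for $t\ge T-L-1$. Also,

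$$\Phi_t-\Phi_{t-1}=q^tf_t,\qquad\text{where}\quad f_t=t\psi_t-e_t.$$

By (6), $e_t$ is nondecreasing, and it is convex on $\{0,\dots,T-L\}$. On the same set $t\psi_t$ is concave, being a minimum of two concave functions. Thus $f$ is concave there, and $f_0=\Phi_0\ge0$.

Suppose that $\Phi$ first becomes negative at $S$. Then $f_S<0$, so $e_t\ge e_S>0$ for all $t\ge S$. By concavity, $f$ is strictly decreasing on $\{S,\dots,T-L\}$. For $t\ge\max\{S,T-L\}$ we have $f_t=-e_t<0$. Hence $\Phi$ stays negative after $S$.

If $\Phi_{T-2}\ge0$, it follows that $\Phi_t\ge0$ for all $t\le T-2$. The choice $y_0=\dots=y_{T-2}=1$ and $y_{T-1}=0$ then satisfies (7) and attains $P(x_T=2)$. The agent obtains $P(x_T=2)-N_0$, which no policy can exceed. This proves part 2.

*Step 3: the candidate is a schedule.* Let $S\le T-2$, and let $y^*$ be the sequence in part 3, with partial sums $Y^*_t$. It satisfies (7), with equality from $S$ on. Since $\Phi_S<0$, we have $y^*_S<1$. Subtracting consecutive constraints gives

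$$e_ty^*_t\ge\psi_tY^*_{t-1}\quad\text{for }t\ge S,\qquad\text{with equality for }t>S.\tag{10}$$

Thus $y^*_t\ge0$ for all $t$, and $y^*_t>0$ for $t<T-L$. Also $y^*_t=0$ when $t>S$ and $t\ge T-L$.

Let $t\ge S$ and $t+1<T-L$. Since $f_{t+1}<f_t<0$ and $0<\psi_{t+1}\le\psi_t$,

$$\frac{e_{t+1}}{\psi_{t+1}}=t+1-\frac{f_{t+1}}{\psi_{t+1}}>1+\frac{e_t}{\psi_t}.$$

By (10),

$$y^*_{t+1}=\frac{\psi_{t+1}}{e_{t+1}}Y^*_t<\frac{\psi_t}{e_t+\psi_t}Y^*_t\le y^*_t.$$

So $y^*$ is nonincreasing, defines a schedule, and has the stated strict monotonicity.

*Step 4: optimality and uniqueness.* Any $y$ satisfying (7) has $Y_t\le t+1=Y^*_t$ for $t<S$. For $t\ge S$, the coefficients in (8) are positive, and $Y^*$ satisfies (8) with equality. By induction, $Y_t\le Y^*_t$ for all $t$.

By (9), every solution of (3) has $y_t=y^*_t$ for $t\le T-2$ and never stops in state $1$ before $T$. The bound on $Y_{T-1}$ then gives $y_{T-1}=y^*_{T-1}=0$.

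Since (7) binds at $T-1$, this solution gives the principal zero. Any delay after completion would make his payoff negative. By Proposition 3, it is the unique equilibrium schedule.

*Step 5: comparison with full commitment.* Full commitment corresponds to $L=T$, where $g_t\equiv\hat g$. Part 3 applies there as well, and at most one $y_t$ lies strictly between $0$ and $1$.

If $S\ge T-L-1$, then $g_t=\hat g$ from $S$ on, and $g_t\ge\hat g$ before $S$. The two problems have the same $S$ and the same solution (4).

If $S\le T-L-2$, both $y^*_S$ and $y^*_{S+1}$ lie in $(0,1)$. The equilibrium schedule is then feasible under full commitment but differs from the unique optimum. The agent is strictly worse off. ∎

**Proof of Theorem 2.** Fix a date $t$ and a belief, which I suppress. For any contract $\sigma$ ending by $d(t)$, let $F_t(\sigma)$ be its face value.

Define $J_t$ and $U_t$ backwards from $U_T=E[H_T]$. The number $J_t(\sigma)$ is the agent's payoff when $\sigma$ is in force at $t$, the principal continues exactly when the expected face value of its remainder is at least his stopping payoff, and she then receives $U_{t+1}$. Let

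$$U_t(\sigma)=\sup\{J_t(\sigma'):\ \sigma'\text{ contains }\sigma\}.$$

This problem *separates* across the values of the date-$t$ report of $\sigma$, because the agent can choose her additions independently after each value.

I prove three claims by backward induction.

- **(a)** The supremum is attained. For fixed report sets, $U_t$ is upper semicontinuous in the joint law of states and reports.
- **(b)** Every maximizer $\sigma'$ has $F_t(\sigma')=F_t(\sigma)$.
- **(c)** If $\sigma'$ contains $\sigma$, then $U_t(\sigma')\le U_t(\sigma)$, and equality implies $F_t(\sigma')=F_t(\sigma)$.

They are trivial at $T$. Claim (c) follows from (a) and (b): containment is transitive, and under equality a maximizer for $\sigma'$ is also a maximizer for $\sigma$. By separation, it suffices to prove (a) and (b) when the date-$t$ report of $\sigma$ is constant.

*Proof of (a).* Take any $\sigma'$ containing $\sigma$, and a rule that is optimal for the principal under $\sigma'$ among those that continue at $t$. Keep the date-$t$ report of $\sigma'$. Replace its later reports by those of $\sigma$ together with the recommendations of this rule. The last recommendation, at $d(t)$, is a public plan for the remaining dates. If $d(t)=t$, no replacement is needed.

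This coarsening leaves the principal's date-$t$ decisions unchanged. By (c) at $t+1$, it weakly benefits the agent.

Conditional on the date-$t$ report, the joint law of states and later reports now lies in a fixed polytope. The polytope is defined by the linear conditions that reports through each date $s$ carry no information about later states beyond $x^s$.

The agent's conditional payoff is bounded and upper semicontinuous on this polytope. This follows from (a) at $t+1$, since the principal continues on a closed set and the agent prefers him to continue. By Carathéodory's theorem, the concave envelope of this payoff is upper semicontinuous and is attained by finite mixtures. The value $U_t(\sigma)$ is the maximum of that envelope over the compact set of laws with the marginal prescribed by $\sigma$. This set has a closed graph in the marginal, which proves (a).

*Proof of (b).* Suppose that a maximizer has $F_t(\sigma')>F_t(\sigma)$. Since $F_t(\sigma)\ge E[G_t]$, the principal strictly prefers to continue after some report $m^*$ of positive probability.

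For any contract, let $\bar U$ and $\bar F$ be the expected values of $U_{t+1}$ and $F_{t+1}$ when its date-$t$ report is delivered at $t+1$. By separation, $\bar U$ is the agent's payoff if the principal continues at $t$ after every report. Hence

$$J_t(\sigma')\le\bar U(\sigma')\le\bar U(\sigma).\tag{11}$$

The first inequality follows from (F1), and it is strict if he stops with positive probability. The second is (c) at $t+1$.

Perturb $\sigma'$ by an independent coin. With probability $\varepsilon$, report $m^*$ and then follow $\sigma$. Otherwise follow $\sigma'$. Report the coin at $t+1$; if $d(t)=t$, the agent can add this report when that date arrives.

The perturbed contract contains $\sigma$. For small $\varepsilon$, the principal still continues after $m^*$, and his other decisions are unchanged. The agent therefore obtains at least

$$(1-\varepsilon)J_t(\sigma')+\varepsilon\bar U(\sigma).$$

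The optimality of $\sigma'$ forces equality throughout (11). Thus the principal never stops at $t$ under $\sigma'$, and (c) at $t+1$ gives

$$F_t(\sigma')=\bar F(\sigma')=\bar F(\sigma)\le F_t(\sigma).$$

This contradiction proves (b).

*Equilibrium.* Suppose that equilibrium payoffs at $t+1$ are $F_{t+1}$ and $U_{t+1}$. Then the principal acts at $t$ as in the definition of $J_t$. The agent chooses a maximizer, which exists by (a). She receives $U_t(\sigma)$, and by (b) he receives $F_t(\sigma)$. This proves existence, uniqueness of payoffs and the face-value property.

The proof of Proposition 2 uses only that property, so it applies here. Finally, if $d(t)>t$ for all $t<T$, Step 2 of the proof of Theorem 1 shows that every equilibrium schedule is feasible in (2). This gives the bound on the agent's payoff. ∎
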